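\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remarks}{Remarks}
\newcommand{\de}{\overset{\text{def}}{=}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\src}{\mathsf{s}}
\newcommand{\dst}{\mathsf{d}}
\newcommand{\rel}{\mathsf{r}}

\begin{document}

\title{A Max-Flow Min-Cut Theorem\\ for Networks under Strong Asynchronism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over a single link, the largest level of asynchronism that permits reliable communication is a relative entropy, and it does not change if the receiver sleeps almost all the time. This paper determines this threshold for memoryless relay networks of arbitrary topology, with broadcast, interference, and cycles. The noises at different nodes are independent, and each node is awake a fraction $\rho$ of the time, where $1/n\ll\rho\ll1$ and $n$ is the delay. The threshold $\alpha^*$ obeys a max-flow min-cut theorem in which relative entropy replaces mutual information, and a strong converse holds. At positive rates the cut-set bound gives exact capacities. For almost every layered, peak-limited Gaussian network, capacity equals $\alpha^*-\alpha$ on an interval of asynchronism exponents $\alpha$ below the threshold, although the synchronous capacity of such networks is unknown. For networks of identical links, capacity is determined at every exponent. Finally, sparse sampling is not free in a network: in a three-node example it divides the threshold by at least four.
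\end{abstract}

\section{Introduction}
Under strong asynchronism \cite{TCW}, a message appears at a time that is uniform over a window of size $e^{n\alpha}$. The receiver hears noise until then, and must detect and decode the message within about $n$ channel uses. Let $W$ be a discrete memoryless channel with idle input $\star$, and let $W_\star=W(\cdot|\star)$. Reliable communication is possible up to the synchronization threshold \cite{TCW,CTW}
\begin{equation}\label{p2pthr}
\alpha(W)=\max_x D(W(\cdot|x)\|W_\star),
\end{equation}
and below it capacity is\footnote{The usual form is $\max\{I(P,W):D(PW\|W_\star)\ge\alpha\}$. The two agree because $D(W\|W_\star|P)=I(P,W)+D(PW\|W_\star)$ is linear in $P$. If $P$ violates the constraint, it can be moved toward the maximizer in \eqref{p2pthr} until the constraint is met, and this does not decrease the sum.} \cite{CTT,Pol}
\begin{equation}\label{p2pcap}
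C_W(\alpha)=\max_P\min\{I(P,W),\,D(W\|W_\star|P)-\alpha\}.
\end{equation}

Neither quantity changes if the receiver sleeps and samples only a fraction $\rho_n=\omega(1/n)$ of the outputs \cite{TCC,CT}. Li and Tchamkerten \cite{LT} went on to study how the sampling rate enters the second order term.

The model was introduced with sensor networks in mind. There a message usually crosses several relays, and the relays need sleep as much as the receiver does. Yet, to our knowledge, neither \eqref{p2pthr} nor \eqref{p2pcap} has an exact counterpart for relay networks. There are two obstacles. The capacity of relay networks is open even without asynchronism. Moreover, a relay with a weak incoming link cannot tell a message from noise over so long a window, so most of what it forwards is a false alarm.

In this paper we show that the threshold nevertheless has a single-letter expression for every topology. Let $W_v(\cdot|x)$ be the output distribution at node $v$ when the nodes send the vector $x$. A cut $\Omega$ is a set of nodes that contains the source and not the destination. Let $x^\Omega$ be $x$ with the nodes of $\Omega$ made idle. The threshold is
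\begin{equation}\label{main}
\alpha^*\de\sup_P\min_\Omega\ \EE_P\sum_{v\notin\Omega}D\big(W_v(\cdot|X)\,\big\|\,W_v(\cdot|X^\Omega)\big),
\end{equation}
where $P$ ranges over all joint distributions of the inputs. Our results, for nodes that sleep all but a vanishing fraction $\omega(1/n)$ of the time, are as follows.
\begin{enumerate}
\item \emph{Any network, threshold:} Theorem~\ref{thm1}, the main result, says that positive rates are achievable below $\alpha^*$. Above $\alpha^*$ the error probability tends to one.
\item \emph{Any network, capacity:} Theorem~\ref{thm2} extends \eqref{p2pcap} to a cut-set bound. It also determines the rate-exponent region within a factor of two in terms of $\alpha^*$ and the synchronous capacity.
\item \emph{Layered Gaussian networks:} Theorem~\ref{thm3} shows that capacity is exactly $\alpha^*-\alpha$ at high levels of asynchronism.
\item \emph{Identical links:} Theorem~\ref{thm4} gives the capacity of any graph of identical channels at all levels of asynchronism.
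\item \emph{Cost of sampling:} Theorem~\ref{thm5} shows that sparse sampling can lower the threshold of a network, which cannot happen over a single link.
\end{enumerate}

\subsection*{Related works}
The closest work is by Shomorony, Etkin, Parvaresh, and Avestimehr \cite{SEPA}. For the two-relay Gaussian diamond they bound the minimum energy per bit within a factor of two, and they show that each relay may be taken to be either synchronized or unused. Their model charges all the energy spent over the asynchronism window. We instead impose on every node the duty cycle constraint of \cite{TCC,CT,LT}. The conclusion then changes: relays that cannot be synchronized may be needed to reach the threshold. Strong asynchronism with many transmitters and no relays is studied in \cite{STD}.

For synchronous networks the cut-set bound is classical \cite{CEG,EGK}, and for Gaussian networks with average power constraints it is achievable up to an additive gap \cite{ADT}. Ling and Scarlett \cite{LS} give max-flow bounds on the error exponent for a fixed number of messages over a synchronous graph of independent channels. That setting has neither broadcast nor interference.

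Several ingredients of our proofs are borrowed. Accepting a hypothesis only if every terminal finds its own observations typical is standard in distributed testing \cite{Han,SP}. Its multi-hop form is the unanimous-decision forwarding of \cite{SWW}. Block by block forwarding comes from \cite{CEG}. Our wake-up test is a one-sided sequential probability ratio test, in the role of the multiphase test of \cite{CT}. The converse builds on the change of measure used for a single link \cite{CTW,Pol}.

\subsection*{Paper organization}
Section~\ref{model} defines the network model. Section~\ref{results} states the results and Section~\ref{proofs} proves them, with two lemmas left to the appendices.

\subsection{Notation}
Logarithms are natural. We write $D(\cdot\|\cdot)$ for relative entropy, $H(\cdot)$ for binary entropy, $I(P,W)$ for mutual information, and $D(W\|W_\star|P)=\sum_xP(x)D(W(\cdot|x)\|W_\star)$. The symbol $\star$ also denotes the vector of all idle inputs. Asymptotic notation refers to $n\to\infty$ with the network fixed.

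\section{Model}\label{model}
A network has a set $\cV$ of $N+1$ nodes. These are a source $\src$, a destination $\dst$, and relays. Node $v$ has an input alphabet that contains an idle symbol $\star$, and an output alphabet. The network is memoryless. Given the input vector $x=(x_v)_{v\in\cV}$, the outputs are independent and $Y_v\sim W_v(\cdot|x)$.

The alphabets are finite or Borel subsets of Euclidean spaces, and $W_v$ is a probability mass function or a density. We assume that there is a constant $0<\Lambda<\infty$ such that, for all $v,x,x'$,
\begin{equation}\label{moment}
\EE\left[\ln^2\frac{W_v(Y|x)}{W_v(Y|x')}\right]\le\Lambda^2,\qquad Y\sim W_v(\cdot|x).
\end{equation}
This holds for finite networks with positive transition probabilities. It also holds for the \emph{Gaussian networks}
\begin{equation}\label{gauss}
Y_v=\sum_u h_{uv}X_u+Z_v,\qquad |X_u|\le1,\quad \star=0,
\end{equation}
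where the $Z_v$ are independent standard normal variables.

The message $m$ is uniform over $\{1,\dots,M\}$. Its arrival time $\nu$ is independent of $m$ and uniform over $\{1,\dots,A\}$, where $A=\lceil e^{n\alpha}\rceil$ and $\alpha>0$. We allow $M=1$, which is pure synchronization.

At each time a node is either asleep or awake. A sleeping node inputs $\star$ and observes nothing. An awake node inputs a symbol of its choice and samples its output. The source sleeps before time $\nu$, and from then on it knows $(m,\nu)$.

A code specifies the decisions of each node, including when to be awake. They may depend on the time, on the earlier samples of that node, and on randomness shared by all nodes and independent of $(m,\nu)$. On the same basis the destination chooses a stopping time $\tau$ and an estimate $\hat m$. Let $\mathcal S_v^\tau$ be the set of times up to $\tau$ at which $v$ is awake.

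\begin{definition}[Error event]
For delay $n$ and sampling rate $\rho$, the error event is
\begin{align}\label{error}
\cE\de{}&\{\hat m\ne m\}\cup\{\tau\notin[\nu,\nu+n-1]\}\notag\\
&\cup\bigcup_{v\ne\src}\{|\mathcal S_v^\tau|>\rho\tau\}.
\end{align}
Its probability is averaged over $m$ and $\nu$.
\end{definition}

\begin{definition}[Capacity]
A sequence of sampling rates is \emph{sparse} if $\rho_n\to0$ and $n\rho_n\to\infty$. Fix such a sequence. A sequence of codes has rate at least $R$ if $\liminf\frac1n\ln M\ge R$. The capacity $C(\alpha)$ is the supremum of the $R$ for which some such sequence has $\PP(\cE)\to0$. The \emph{synchronous capacity} $C_0$ is defined likewise with $\nu=1$ and all nodes always awake.
\end{definition}

\begin{definition}[Values of a cut]
For a cut $\Omega$ let
\[
D_\Omega(x)\de\sum_{v\notin\Omega}D\big(W_v(\cdot|x)\|W_v(\cdot|x^\Omega)\big).
\]
For $X\sim P$ let $D_\Omega(P)\de\EE D_\Omega(X)$ and $I_\Omega(P)\de I(X_\Omega;Y_{\Omega^c}|X_{\Omega^c})$.
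\end{definition}
Thus $\alpha^*=\sup_P\min_\Omega D_\Omega(P)$. By Carath\'eodory's theorem, finitely supported $P$ suffice.

\begin{definition}[Connected network]\label{conn}
A network is \emph{connected} if its nodes can be listed as $v_0=\src,v_1,\dots,v_N$ with the following property. For each $j\ge1$ there is an input vector $x^{(j)}$, idle outside $\{v_0,\dots,v_{j-1}\}$, such that $W_{v_j}(\cdot|x^{(j)})\ne W_{v_j}(\cdot|\star)$.
\end{definition}

\begin{remarks}
Connectedness says only that the nodes can be woken one after another. The converses below do not need it. Our achievability schemes do not use shared randomness.
\end{remarks}

\section{Results}\label{results}
Throughout, $\{\rho_n\}$ is any sparse sequence.

\begin{theorem}[Any network, threshold]\label{thm1}
In a connected network, $C(\alpha)>0$ for every $0<\alpha<\alpha^*$. Conversely, in any network, if $R\ge0$ and $R+\alpha>\alpha^*$, then every sequence of codes of rate at least $R$ has $\PP(\cE)\to1$.
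\end{theorem}

For two nodes, \eqref{main} reduces to \eqref{p2pthr}. In general it differs from the classical cut-set bound in two ways. It is always tight, and it gives full credit to inputs that are perfectly correlated across the cut. Such inputs carry no information across the cut, but they do carry evidence that a transmission is under way.

The scheme behind Theorem~\ref{thm1} lets relays wake up falsely. An awake node takes part in a fixed joint signal for as long as what it hears agrees with that signal. For noise to fool the destination, it must therefore fool at the same time all the nodes on the destination's side of some cut. The converse shows that this is all the noise has to do. The nodes on the other side take so few samples that keeping them asleep costs nothing in the exponent.

\begin{theorem}[Any network, capacity]\label{thm2}
In a connected network, for $0<\alpha<\alpha^*$,
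\begin{equation}\label{sandwich}
\Big(1-\frac{\alpha}{\alpha^*}\Big)C_0\le C(\alpha)\le\min\{C_0,\ \alpha^*-\alpha\}.
\end{equation}
Moreover, in any network, for $0<\alpha<\alpha^*$,
\begin{equation}\label{cutset}
C(\alpha)\le\sup_P\min_\Omega\min\{I_\Omega(P),\ D_\Omega(P)-\alpha\}.
\end{equation}
\end{theorem}

If $(R,\alpha)$ satisfies the upper bound in \eqref{sandwich}, then $(R/2,\alpha/2)$ satisfies the lower bound, whatever the size of the network. Also $C(\alpha)\to C_0$ as $\alpha\to0$. A formula valid for all networks and all $\alpha$ would therefore solve the synchronous relay problem. At large $\alpha$, however, capacity can be found without knowing $C_0$.

Call the Gaussian network \eqref{gauss} \emph{layered} if its nodes are split into layers $0,\dots,L$, the source is alone in layer $0$, the destination is alone in layer $L$, and $h_{uv}=0$ unless $v$ is in the layer after that of $u$.

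\begin{theorem}[Layered Gaussian networks]\label{thm3}
In each of the following two cases there is $R_0>0$ such that
\[
C(\alpha)=\alpha^*-\alpha
\]
for all $\alpha>0$ with $\alpha^*-R_0\le\alpha<\alpha^*$.
\begin{itemize}
\item[(a)] The gains are nonnegative and $a\de\min_{v\ne\src}\sum_uh_{uv}>0$. In this case
\begin{align}
\alpha^*&=\min_\Omega\frac12\sum_{v\notin\Omega}\Big(\sum_{u\in\Omega}h_{uv}\Big)^2,\label{gthr}\\
R_0&=\max_{0\le\kappa\le1}\min\Big\{\frac{\kappa^4a^2}2,\ \ln2-H\Big(\frac\kappa2\Big)\Big\}.\label{R0}
\end{align}
\item[(b)] The gains are real and $\sum_uh_{uv}x_u\ne0$ for all $v\ne\src$ and all $x\in\{\pm1\}^{\cV}$.
\end{itemize}
\end{theorem}

Case (b) covers almost every choice of gains between consecutive layers. In case (a), $R_0$ depends on the network only through the weakest received amplitude $a$. As $a\to0$ we have $R_0\sim a^2/2$ (take $\kappa=1-a$), which is asymptotically the largest rate the weakest node can decode. As $a\to\infty$ we have $R_0\to\ln2$.

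For example, consider a diamond network with $N'$ parallel relays and all gains equal to $h$. Then
\[
\alpha^*=\frac{h^2}{2}\min_{0\le j\le N'}(N'-j+j^2)=\frac{N'h^2}2 .
\]
By \eqref{p2pthr}, no relay can locate the message once $\alpha>h^2/2$. Together the relays sustain $N'$ times that exponent.

For graphs of identical channels the bound \eqref{cutset} is tight everywhere.

\begin{theorem}[Identical links]\label{thm4}
Let each edge of a directed multigraph carry an independent copy of a discrete memoryless channel $W$ with positive transition probabilities and $\alpha(W)>0$. Let $\mu\ge1$ be the largest number of edge-disjoint paths from $\src$ to $\dst$. Then $\alpha^*=\mu\,\alpha(W)$, and
\[
C(\alpha)=\mu\,C_W(\alpha/\mu),\qquad0<\alpha<\alpha^*.
\]
\end{theorem}

None of these expressions depends on which sparse sequence $\{\rho_n\}$ is used. Over a single link they also hold under full sampling. In a network they need not, even if the relay must still be silent almost all the time.

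\begin{theorem}[Cost of sampling]\label{thm5}
The Gaussian network with one relay $\rel$ and
\[
Y_\rel=2(X_\src+X_\dst)+Z_\rel,\qquad Y_\dst=X_\rel+Z_\dst
\]
has $\alpha^*=1/2$. Suppose the relay may sample at all times, and $\mathcal S_\rel^\tau$ in \eqref{error} counts only the times at which $X_\rel\ne0$. Then $\PP(\cE)\to0$ is achievable with $M=1$ for every $\alpha<2$.
\end{theorem}

The reason is that a relay that always listens can notice a false alarm of the destination and contradict it. Table~\ref{tab} collects the results for sparse sampling.

\begin{table}
\renewcommand{\arraystretch}{1.4}
\caption{Threshold and capacity under sparse sampling.}
\label{tab}
\centering
\begin{tabular}{|l|c|c|}
\hline
Network & Threshold & Capacity\\
\hline
Connected & \eqref{main} & bounds \eqref{sandwich}, \eqref{cutset}\\
\hline
Layered Gaussian & \eqref{main} & $\alpha^*-\alpha$ for $\alpha\ge\alpha^*-R_0$\\
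\hline
Identical links & $\mu\,\alpha(W)$ & $\mu\,C_W(\alpha/\mu)$\\
\hline
\end{tabular}
\end{table}

\section{Proofs}\label{proofs}
We write $\PP_\star$ for the law of the network when no message ever arrives.

\subsection{Wake-up protocol}
All our schemes share the following structure. Fix a large integer $K$, and let
\[
J=K-1,\quad\ell=\lceil\ln^2n\rceil,\quad b=\min\{\sqrt{n\rho_n},\ln n\}.
\]
Time is divided into \emph{slots} of length $\lfloor n/K\rfloor$. A slot consists of a \emph{header}, made of $N$ sub-slots of length $\ell$, and a \emph{payload} of length $k=\lfloor n/K\rfloor-N\ell$.

Nodes take part in communication during \emph{sessions}. A session is opened in a header and lasts at most $J$ slots, the first included. After a session a node sleeps for $J$ slots. At all other times it is \emph{ready}. The source opens one session, in the first slot that starts at or after $\nu$.

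Take $v_j$ and $x^{(j)}$ from Definition~\ref{conn}. In sub-slot $j$ of each header, node $v_j$, if ready, samples its output and accumulates
\[
\sum_i\ln\frac{W_{v_j}(Y_i|x^{(j)})}{W_{v_j}(Y_i|\star)}.
\]
It goes back to sleep as soon as this sum falls below $-b$. If this does not happen within $\ell$ samples, it opens a session. A node $v_j$, $j\ge0$, that has opened a session in the current header sends its entry of $x^{(j')}$ throughout each sub-slot $j'>j$ of that header. Nothing else is sent in headers. Outside its tests and sessions a node sleeps.

A scheme is completed by \emph{payload rules}. They say what a node sends in the payloads of a session, whether it ends the session early, and whether the destination \emph{accepts} the session. The destination stops at the end of the first session it accepts. The next lemma is proved in Appendix~\ref{appA}.

\begin{lemma}\label{wake}
Suppose the payload rules have two properties.
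\begin{itemize}
\item[(i)] If all nodes open a session in the same slot as the source, then with probability $1-o(1)$ the destination accepts this session and decodes correctly.
\item[(ii)] Under $\PP_\star$, for every slot, the probability that the destination opens a session in that slot and accepts it is at most $\phi_n$, where $A\phi_n\to0$.
\end{itemize}
Then $\PP(\cE)\to0$.
\end{lemma}

\subsection{Proof of Theorems \ref{thm1} and \ref{thm2}}
\subsubsection{Achievability}
Fix $\lambda\in(\alpha/\alpha^*,1)$ and a finitely supported $P$ such that $D_0\de\min_\Omega D_\Omega(P)$ satisfies $\lambda D_0>\alpha$. Let $k_1=\lfloor\lambda k\rfloor$. Choose input vectors $x_1,\dots,x_{k_1}$ in the support of $P$ whose empirical distribution tends to $P$.

In the first $k_1$ symbols of each payload, every node in session sends its entries of $x_1,\dots,x_{k_1}$. A node $v\ne\src$ \emph{passes} the slot if, for every cut $\Omega$ with $v\notin\Omega$,
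\begin{equation}\label{test}
\sum_{i=1}^{k_1}\ln\frac{W_v(Y_{v,i}|x_i)}{W_v(Y_{v,i}|x_i^\Omega)}\ge\theta_{v,\Omega}-n^{2/3},
\end{equation}
where
\[
\theta_{v,\Omega}=\sum_{i=1}^{k_1}D\big(W_v(\cdot|x_i)\|W_v(\cdot|x_i^\Omega)\big).
\]
A node that fails ends its session with that slot. Otherwise sessions last $J$ slots. The destination accepts if it passes all $J$ slots.

The other $J(k-k_1)$ payload symbols of a session are used to run a synchronous code of rate close to $C_0$. This is possible because the network is memoryless.

When all nodes are in session, the inputs are $x_1,\dots,x_{k_1}$. By \eqref{moment} and Chebyshev's inequality, each of the finitely many tests \eqref{test} then fails with probability $O(n^{-1/3})$. The synchronous code also fails with vanishing probability. This gives property (i).

For property (ii), work under $\PP_\star$. Call a slot \emph{clean} if the destination is in session and every node in session passes. Condition on everything up to the end of the header of a slot in which the destination is in session. The set $\Omega$ of nodes not in session is then a known cut, and the inputs are $x_1^\Omega,\dots,x_{k_1}^\Omega$. The likelihood ratio in \eqref{test} has mean one under these inputs. By Markov's inequality, node $v\notin\Omega$ passes with probability at most $\exp(-\theta_{v,\Omega}+n^{2/3})$. The outputs at different nodes are independent, so the slot is clean with conditional probability at most
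\begin{equation}\label{clean}
\exp\Big(-\sum_{i=1}^{k_1}D_\Omega(x_i)+Nn^{2/3}\Big)\le e^{-k_1D_0+o(n)}.
\end{equation}

Now consider the $J$ slots of a session that the destination accepts. A relay sleeps for $J$ slots between sessions, so at most one of its sessions meets these slots. It therefore fails in at most one of them. Hence at least $J-N$ of the slots are clean. By a union bound over these slots and successive use of \eqref{clean}, we may take
\[
\phi_n=2^J e^{-(J-N)k_1D_0+o(n)}.
\]
Since $(J-N)k_1/n\to\lambda(K-1-N)/K$, we have $A\phi_n\to0$ when $K$ is large.

Lemma~\ref{wake} gives $C(\alpha)\ge(1-\lambda)(1-1/K)C_0$. Letting $K\to\infty$ and then $\lambda\downarrow\alpha/\alpha^*$ yields the lower bound in \eqref{sandwich}.

It remains to check that $C_0>0$. With a known starting time, one bit can be sent in $N$ stages of a fixed length. In stage $j$, the nodes among $v_0,\dots,v_{j-1}$ that hold a one send their entries of $x^{(j)}$, and the others are idle. Node $v_j$ sets its own bit by testing $x^{(j)}$ against $\star$. If the stages are long enough, each test has both error probabilities below $1/(4N)$, and the bit reaches $\dst$ with probability at least $3/4$. Repeating this gives a binary memoryless channel of positive capacity.

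\subsubsection{Converse}
Let $X_i$ be the input vector at time $i$. We may assume that the nodes keep running after $\tau$. The following lemma says that a successful transmission must push about $\ln(MA)$ nats of relative entropy across every cut.

\begin{lemma}\label{cut}
Fix $\alpha>0$, $\gamma>0$, and a cut $\Omega$. If $\rho_n\to0$, then for every sequence of codes
\[
\PP\Big(\cE^c,\ \sum_{i=\nu}^{\nu+n-1}D_\Omega(X_i)\le\ln(MA)-3\gamma n\Big)\to0 .
\]
\end{lemma}

\begin{proof}
Fix a message $m$ and an arrival time $t$, and let $\mathcal I_t=[t,t+n-1]$. We run two copies of the network. They use the same shared randomness and coincide before time $t$. From time $t$ on their channel noises are independent. In the first copy $m$ arrives at time $t$. In the second copy no message arrives. Call their joint law $\PP_{m,t}$. Unless stated otherwise, $X_i$, $\tau$, $\hat m$, and $\cE$ refer to the first copy. It is convenient to let every node have an output at every time, which it sees only if it is awake.

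\emph{Step 1: a hybrid network.} Let $\tilde X_i$ take its entries in $\Omega$ from the second copy and its other entries from the first. Define a law $\QQ$ in the same way as $\PP_{m,t}$, except that at times $i\in\mathcal I_t$ the following outputs are drawn from $W_v(\cdot|\tilde X_i)$:
\begin{itemize}
\item in the first copy, the output of each $v\notin\Omega$;
\item in the second copy, the output of each $v\in\Omega$ that is awake in that copy.
\end{itemize}
Consider the nodes of $\Omega$ in the second copy together with the nodes outside $\Omega$ in the first. Under $\QQ$, each of them follows its own rule, and their samples are generated by the network from their joint inputs $\tilde X_i$. The source among them never wakes. Up to time $t+n-1$ they therefore form a network with law $\PP_\star$. It includes the destination of the first copy, so
\begin{equation}\label{hybrid}
\QQ(\tau\in\mathcal I_t,\hat m=m)=\PP_\star(\tau\in\mathcal I_t,\hat m=m).
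\end{equation}

\emph{Step 2: the likelihood ratio.} Let $\mathsf L=\ln(d\PP_{m,t}/d\QQ)$ on the events up to time $t+n-1$. It is a sum over $i\in\mathcal I_t$. The $i$th summand consists of at most $N$ conditionally independent log-likelihood ratios, one for each output listed above.

Call time $i$ \emph{busy} if some node is awake in the second copy, and let $B$ be the number of busy times in $\mathcal I_t$. Given the past, under $\PP_{m,t}$, the $i$th summand has variance at most $N\Lambda^2$ and mean at most $N\Lambda$, by \eqref{moment}. If $i$ is not busy, then $\tilde X_i=X_i^\Omega$ and the second item of the list is empty, so the mean is exactly $D_\Omega(X_i)$. Chebyshev's inequality for martingales shows that
\begin{equation}\label{llr}
\mathsf L\le\sum_{i\in\mathcal I_t}D_\Omega(X_i)+N\Lambda B+\gamma n
\end{equation}
except with probability $N\Lambda^2/(\gamma^2n)$.

Let $F$ be the event in the lemma. If $F$ and \eqref{llr} hold and $N\Lambda B\le\gamma n$, then $\mathsf L\le\ln(MA)-\gamma n$. A change of measure and \eqref{hybrid} give
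\begin{align}\label{three}
\PP_{m,t}(F)\le{}&\PP_{m,t}(\cE^c,\,N\Lambda B>\gamma n)+\frac{N\Lambda^2}{\gamma^2n}\notag\\
&+MAe^{-\gamma n}\,\PP_\star(\tau\in\mathcal I_t,\hat m=m).
\end{align}

\emph{Step 3: averaging over $m$ and $t$.} Each time belongs to at most $n$ intervals $\mathcal I_t$. Hence
\[
\sum_{m,t}\PP_\star(\tau\in\mathcal I_t,\hat m=m)\le n,
\]
and the last term of \eqref{three} averages to at most $ne^{-\gamma n}$.

On $\cE^c$ we have $t\le\tau<A+n$, so at most $N\rho_n(A+n)$ times before $t$ are busy. The first term of \eqref{three} is therefore at most $\PP_\star(G_t)$, where $G_t$ is the following event of the second copy: at most $N\rho_n(A+n)$ times before $t$ are busy, and more than $\gamma n/(N\Lambda)$ times in $\mathcal I_t$ are busy.

Fix a realization, and let $t^*$ be the largest $t\le A$ for which $G_t$ holds, if there is one. At most $N\rho_n(A+n)+n$ times before $t^*+n$ are busy, and each lies in at most $n$ intervals $\mathcal I_t$. So the number of $t\le A$ for which $G_t$ holds is at most
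\[
\frac{N\Lambda}{\gamma}\big(N\rho_n(A+n)+n\big)=o(A).
\]
Thus the first term of \eqref{three} also averages to $o(1)$.
\end{proof}

Suppose that $R+\alpha>\alpha^*+4\gamma$. For large $n$ we have $n\alpha^*\le\ln(MA)-3\gamma n$. Apply the definition of $\alpha^*$ to the empirical distribution of $X_\nu,\dots,X_{\nu+n-1}$. It shows that, in every realization, some cut has $\sum_iD_\Omega(X_i)\le n\alpha^*$. Lemma~\ref{cut} and a union bound over cuts give $\PP(\cE^c)\to0$. This completes the proof of Theorem~\ref{thm1} and shows that $C(\alpha)\le\alpha^*-\alpha$.

Now take codes of rate at least $R$ with $\PP(\cE)\to0$. Let $\Phi$ consist of $\nu$, the shared randomness, and all samples taken before $\nu$. It is independent of $m$. Given $\Phi$, the times $\nu,\dots,\nu+n-1$ carry a synchronous code of length $n$. Fixing the best value of $\Phi$ shows that $R\le C_0$, which completes \eqref{sandwich}.

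Let $P_n$ be the distribution of the input vector at a uniformly chosen time in $[\nu,\nu+n-1]$. Since $D_\Omega\ge0$ and $\gamma$ is arbitrary, Lemma~\ref{cut} gives
\[
D_\Omega(P_n)\ge R+\alpha-o(1)
\]
for every cut. Next, index time from $\nu$. The inputs outside $\Omega$ are functions of $\Phi$ and of earlier outputs outside $\Omega$. Fano's inequality and the chain rule give, as in \cite[Theorem 18.1]{EGK},
\begin{align*}
nR-o(n)&\le I(m;Y^n_{\Omega^c}|\Phi)\\
&\le\sum_{i=1}^nI(X_{\Omega,i};Y_{\Omega^c,i}|X_{\Omega^c,i})\le nI_\Omega(P_n).
\end{align*}
The last step uses the concavity of $I_\Omega$. The two bounds hold for the same $P_n$, which proves \eqref{cutset}.~\qed

\subsection{Proof of Theorem \ref{thm3}}
Listing the nodes layer by layer shows that the network is connected. For a Gaussian network,
\begin{equation}\label{gcut}
D_\Omega(x)=\frac12\sum_{v\notin\Omega}\Big(\sum_{u\in\Omega}h_{uv}x_u\Big)^2 .
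\end{equation}
With nonnegative gains, the all-ones vector maximizes \eqref{gcut} for every cut. This proves \eqref{gthr}.

\subsubsection{Achievability}
Fix $0<r<\alpha^*-\alpha$, so that $r<R_0$. We use a codebook of $\lceil e^{kr}\rceil$ words in $\{\pm1\}^k$, and a test that decides whether a word \emph{fits} a received payload. Both are specified below.

Sessions always last $J$ slots. In each slot of its session, a node picks the first word that fits, if there is one. A relay forwards this word in the next slot of the session, and is idle in that payload if it picked none. The source sends $J'=J-L+1$ words in its first $J'$ slots. The destination accepts if it picks a word in each of its last $J'$ slots, and these words form $\hat m$.

Number the slots from the start of a session of the destination. For $1\le j\le J'$, \emph{diagonal} $j$ consists of the payloads received by layer $l$ in slot $j+l-1$, for $1\le l\le L$. Payloads have no influence on headers or on the length of sessions. So, given all header outputs, the sessions are fixed and different diagonals are independent.

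Work under $\PP_\star$, and suppose the destination picks a word on some diagonal. Let $T$ consist of $\dst$ and of the relays that forward a word picked on this diagonal. Let $c_v$ be the word of $v\in T$, and let $q$ be the number of distinct words. We call $(T,(c_v)_{v\in T})$ a \emph{configuration}. Different nodes may hold different words, and each further word multiplies the number of configurations by about $e^{kr}$. We must show that the noise pays for this freedom.

For each configuration we will find numbers $E_v$ with two properties. First, if the layer before $v$ sends what the configuration prescribes, then $c_v$ fits at $v$ with probability at most $e^{-kE_v+o(k)}$, uniformly over configurations. Second,
\begin{equation}\label{config}
\sum_{v\in T}E_v\ge\alpha^*+(q-1)r.
\end{equation}
By conditioning layer by layer, a configuration then has probability at most $\exp(-k\sum_vE_v+o(k))$. At most $(N+1)^N\lceil e^{kr}\rceil^q$ configurations have $q$ distinct words. So the destination picks a word on a given diagonal with probability at most $e^{-k(\alpha^*-r)+o(k)}$, and we may take
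\[
\phi_n=e^{-J'k(\alpha^*-r)+o(n)}.
\]
Since $J'k/n\to1-L/K$, property (ii) of Lemma~\ref{wake} holds for large $K$. The rate is $(1-L/K)r$, which can be made arbitrarily close to $\alpha^*-\alpha$. It remains to construct the codebook and the test, and to verify \eqref{config} and property (i).

\emph{Case (a).} Choose $\kappa$ with $r<\kappa^4a^2/2$ and $r<\ln2-H(\kappa/2)$. By the Gilbert--Varshamov bound there is a codebook with minimum Hamming distance at least $\kappa k/2$. Distinct words then satisfy $\langle c,c'\rangle\le(1-\kappa)k$. A node forwards a word by sending it as it is. Let $a_v=\sum_uh_{uv}$. Word $c$ fits at $v$ if
\[
\tfrac1k\langle Y_v,c\rangle\ge a_v-k^{-1/3}.
\]
The left side is Gaussian with variance $1/k$.

If the whole previous layer sends $c$, then $c$ fits with probability $1-o(1)$. Some other word fits with probability at most $e^{kr-k\kappa^2a^2/2+o(k)}$, which tends to zero. Induction over the layers gives property (i).

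In a configuration, set
\[
f_v=\sum_{u\notin T}h_{uv},\qquad g_v=\sum_{u\in T:\,c_u\ne c_v}h_{uv}.
\]
The mean of $\frac1k\langle Y_v,c_v\rangle$ is at most $a_v-f_v-\kappa g_v$. By the Gaussian tail bound we may take
\[
E_v=\tfrac12(f_v+\kappa g_v)^2.
\]
Inequality \eqref{config} follows from the next lemma, which is proved in Appendix~\ref{appB}.

\begin{lemma}\label{round}
In case (a), every configuration with $q$ distinct words satisfies
\[
\sum_{v\in T}E_v\ge\alpha^*+(q-1)\frac{\kappa^4a^2}{2}.
\]
\end{lemma}

\emph{Case (b).} The functions \eqref{gcut} are convex in $x$. Replacing the entries of $x$ by random signs with the same means therefore decreases none of them on average. So $\alpha^*$ is attained by some $P$ on $\{\pm1\}^{\cV}$. Let $P_{\min}$ be its smallest positive mass, and put
\begin{gather*}
E_0=\min_{v\ne\src,\ x\in\{\pm1\}^\cV}\frac12\Big(\sum_uh_{uv}x_u\Big)^2,\quad
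\bar h=\max_v\sum_u|h_{uv}|,\\
\varrho=\frac{E_0}{2N\bar h^2},\qquad R_0=\min\Big\{\frac{E_0}2,\frac{P_{\min}\varrho^2}4\Big\}.
\end{gather*}
By assumption $E_0>0$, and so $R_0>0$.

Split the payload into segments, one of length $kP(x)+O(1)$ for each $x$ in the support of $P$. Draw the words uniformly at random. By Hoeffding's inequality and a union bound over pairs, some codebook has all normalized correlations between distinct words in $[-\varrho,\varrho]$ on every segment. Node $u$ forwards $c$ by sending $x_uc_i$ at position $i$ of segment $x$. Word $c$ fits at $v$ if, on every segment $x$, the average of $Y_{v,i}c_i$ is within $k^{-1/3}$ of the target $\sum_uh_{uv}x_u$.

In a configuration, let $T_v$ be the set of nodes that hold the same word as $v$. On segment $x$, the mean of this average misses the target by
\[
\sum_{u\notin T_v}h_{uv}x_u-\xi,
\]
where $|\xi|\le\varrho\bar h$, and $\xi=0$ if $q=1$. The segments are independent, so we may take
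\[
E_v=\frac12\EE_P\Big(\sum_{u\notin T_v}h_{uv}X_u\Big)^2-\varrho\bar h^2\,\mathbf 1\{q\ge2\}.
\]
Summed over $v\in T_\dst$, the first terms give $D_{\cV\setminus T_\dst}(P)\ge\alpha^*$. For each other word, a node of the lowest layer that holds it has first term at least $E_0$. The corrections total at most $E_0/2$. Hence $\sum_vE_v\ge\alpha^*+(q-1)E_0/2$, which gives \eqref{config}.

If the whole previous layer forwards $c$, then $c$ fits with probability $1-o(1)$. By the same computation as above, a given other word fits with probability at most $e^{-kE_0/2+o(k)}$. Since $r<E_0/2$, property (i) follows.

\subsubsection{Converse}
Theorem~\ref{thm1} gives $C(\alpha)\le\alpha^*-\alpha$.~\qed

\subsection{Proof of Theorem \ref{thm4}}
Here $D_\Omega(x)$ is the sum of $D(W(\cdot|x_j)\|W_\star)$ over the edges $j$ that leave $\Omega$, where $x_j$ is the input of edge $j$. By Menger's theorem the smallest cut has $\mu$ such edges. Hence $\alpha^*=\mu\,\alpha(W)$.

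\subsubsection{Achievability}
Keep only the nodes and edges of $\mu$ edge-disjoint simple paths. They form a connected network. Let $P$ attain $C_W(\alpha/\mu)$, write $D_P=D(W\|W_\star|P)$, and fix
\[
0<r<\min\{I(P,W),\,D_P-\alpha/\mu\}.
\]
Take constant composition codes for $W$ of length $k$ and rate $r$, with compositions tending to $P$ and vanishing maximal error probability. Intersect the decoding set of each word $c$ with
\[
\Big\{y:\ \sum_i\ln\frac{W(y_i|c_i)}{W_\star(y_i)}\ge\sum_iD(W(\cdot|c_i)\|W_\star)-k^{2/3}\Big\}.
\]
The error probability still vanishes. With idle input, the output now falls in some decoding set with probability at most $e^{-k(D_P-r)+o(k)}$.

Use the forwarding scheme of the previous proof separately on each path. A word fits if the output is in its decoding set. The source sends $J-N+1$ words on each path, and the destination accepts if it picks a word on all the corresponding diagonals. Property (i) is immediate.

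Under $\PP_\star$, a word reaches the end of a diagonal only if it was picked on some edge whose input was idle. This has probability at most $Ne^{-k(D_P-r)+o(k)}$. Given the headers, all diagonals of all paths are independent. So we may take
\[
\phi_n=e^{-\mu(J-N+1)k(D_P-r)+o(n)}.
\]
Since $\mu(D_P-r)>\alpha$, property (ii) holds for large $K$. The rate tends to $\mu r$ as $K\to\infty$.

\subsubsection{Converse}
Apply \eqref{cutset} to a cut with $\mu$ outgoing edges. Let $\bar P$ be the average of the input distributions of these edges. Then $D_\Omega(P)=\mu D(W\|W_\star|\bar P)$. Since the edges are independent and mutual information is concave in the input distribution, $I_\Omega(P)\le\mu I(\bar P,W)$. Now use \eqref{p2pcap}.~\qed

\subsection{Proof of Theorem \ref{thm5}}
The cuts $\{\src\}$ and $\{\src,\rel\}$ have values $2x_\src^2$ and $x_\rel^2/2$. Hence $\alpha^*=1/2$.

Now let the relay listen to every payload. Use the wake-up protocol with the order $\src,\rel,\dst$ and with sessions of $J$ slots. While in session, the source and the destination send $+1$ throughout each payload. Let $\eta=k^{-1/3}$, and let $\bar Y$ be the average output of the relay over a payload. Throughout the next payload, whether in session or not, the relay sends
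\[
X_\rel=\begin{cases}+1&\text{if }\bar Y\ge4-\eta,\\-1&\text{if }\eta\le\bar Y<4-\eta,\\0&\text{if }\bar Y<\eta.\end{cases}
\]
The destination accepts if its average output is at least $1-\eta$ in each of the last $J-1$ payloads of its session.

When the source and the destination are both in session, $\bar Y$ has mean $4$ and variance $1/k$. Property (i) follows.

Under $\PP_\star$, during a session of the destination, $\bar Y$ has mean $2$. The relay then fails to answer $-1$ with probability at most $2e^{-k(2-\eta)^2/2}$. If it answers $-1$, the average at the destination reaches $1-\eta$ with probability at most $e^{-k(2-\eta)^2/2}$. Given the headers, the $J-1$ exchanges are independent. So we may take
\[
\phi_n=\big(3e^{-k(2-\eta)^2/2}\big)^{J-1},
\]
and $A\phi_n\to0$ for any $\alpha<2$ when $K$ is large.

The proof of Lemma~\ref{wake} applies once we account for the transmissions of the relay. Under $\PP_\star$ it transmits in a slot only if it opens a session there, or the destination was in session in the previous slot, or the noise alone gave $\bar Y\ge\eta$. With $p_n$ as in Appendix~\ref{appA}, this has probability at most $(J+1)p_n+e^{-k\eta^2/2}=o(1/n)$. The relay thus sends $o(1)$ nonzero symbols per slot on average. This is within the bound $O(b)$ used there.~\qed

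\section{Concluding remarks}
For sleeping nodes with independent noises, the largest tolerable level of asynchronism is a min-cut, whatever the topology. Evidence of a transmission adds up across parallel routes even when no single relay holds enough of it to be synchronized. In layered Gaussian networks, information can ride on the same signals, and near the threshold each nat of rate costs exactly one nat of asynchronism exponent.

We have not determined $C(\alpha)$ for general networks, which would require the synchronous capacity. Two further cases remain open. With dependent noises, nodes could gain evidence by comparing their observations, which leads to distributed hypothesis testing. With a sampling rate bounded away from zero, keeping a node asleep is no longer free for the noise, and Theorem~\ref{thm5} shows that \eqref{main} can fail when a relay always listens.

\appendices
\section{Proof of Lemma \ref{wake}}\label{appA}
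Let $\beta<1$ be the largest, over $j$, of the Bhattacharyya coefficients between $W_{v_j}(\cdot|x^{(j)})$ and $W_{v_j}(\cdot|\star)$. Suppose all inputs are idle during a header test. By Markov's inequality, the sum is at least $-b$ after $i$ samples with probability at most $e^{b/2}\beta^i$. The expected number of samples of the test is then at most
\[
\sum_{i\ge0}\min\{1,e^{b/2}\beta^i\}=O(b).
\]

Consider a slot before that of the source. Only nodes that open a session in its header transmit in this header. So the first node to open one has heard pure noise. Whatever the past, some node opens a session in this slot with probability at most
\[
p_n=Ne^{b/2}\beta^\ell=o(n^{-2}).
\]

\emph{Waking up.} A node that is not ready at the slot of the source has opened a session in one of the previous $2J$ slots. Hence all nodes are ready with probability at least $1-2Jp_n$. If they are, and $v_1,\dots,v_{j-1}$ open sessions, then the input in sub-slot $j$ is $x^{(j)}$. The exponential of minus the test sum is then a nonnegative martingale with mean one. By the maximal inequality, the sum falls below $-b$ with probability at most $e^{-b}$. So all nodes open a session together with the source with probability $1-o(1)$.

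\emph{Decoding and delay.} At most $A$ slots precede that of the source, and during them the network has law $\PP_\star$. By (ii), the destination accepts a session that ends within these slots with probability at most $A\phi_n=o(1)$. By (i), it therefore stops at the end of the true session, with the right message, with probability $1-o(1)$. This session starts less than one slot after $\nu$ and lasts at most $K-1$ slots. So $\nu\le\tau\le\nu+n-1$.

\emph{Sampling.} A session lasts at most $n$ time units. The test and the session that a node may start in a slot before that of the source therefore keep it awake for an expected time at most $O(b)+(\ell+n)p_n=O(b)$. We have $\nu\ge n^2$ with probability $1-o(1)$. Given such a $\nu$, the expected time a node is awake before $\nu$ is $O(b\nu/n)=o(\rho_n\nu)$, because $b=o(n\rho_n)$. From $\nu$ to $\tau$ it is awake at most $n=o(\rho_n\nu)$ times. By Markov's inequality, $|\mathcal S_v^\tau|\le\rho_n\tau$ for all $v\ne\src$ with probability $1-o(1)$.~\qed

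\section{Proof of Lemma \ref{round}}\label{appB}
We round the configuration to a random cut $\Omega$. Put every node outside $T$ in $\Omega$. For each word other than $c_\dst$, independently and with probability $\kappa^2$, put all the nodes that hold it in $\Omega$ as well. Then $\src\in\Omega$ and $\dst\notin\Omega$.

Fix $v\in T$ and condition on $v\notin\Omega$. No node that holds $c_v$ is in $\Omega$, so
\[
\sum_{u\in\Omega}h_{uv}=f_v+G,\qquad0\le G\le g_v,\quad\EE G\le\kappa^2g_v.
\]
Since $\kappa\le1$,
\[
\EE(f_v+G)^2\le f_v^2+2\kappa^2f_vg_v+\kappa^2g_v^2\le(f_v+\kappa g_v)^2=2E_v.
\]
A node that holds a word other than $c_\dst$ lies outside $\Omega$ with probability $1-\kappa^2$. By \eqref{gthr}, every cut has value at least $\alpha^*$. Taking expectations gives
\[
\alpha^*\le\sum_{v\in T:\,c_v=c_\dst}E_v+(1-\kappa^2)\sum_{v\in T:\,c_v\ne c_\dst}E_v,
\]
that is,
\[
\sum_{v\in T}E_v\ge\alpha^*+\kappa^2\sum_{v\in T:\,c_v\ne c_\dst}E_v.
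\]
For each of the $q-1$ words other than $c_\dst$, take a node $v$ in the lowest layer that holds it. No node of the previous layer holds this word, so $f_v+g_v=a_v$ and $E_v\ge\kappa^2a^2/2$. The lemma follows.~\qed

\begin{thebibliography}{99}
\bibitem{TCW} A. Tchamkerten, V. Chandar, and G. W. Wornell, ``Communication under strong asynchronism,'' \emph{IEEE Trans. Inf. Theory}, vol. 55, 2009.
\bibitem{CTW} V. Chandar, A. Tchamkerten, and G. W. Wornell, ``Optimal sequential frame synchronization,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, 2008.
\bibitem{CTT} V. Chandar, A. Tchamkerten, and D. Tse, ``Asynchronous capacity per unit cost,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, 2013.
\bibitem{Pol} Y. Polyanskiy, ``Asynchronous communication: Exact synchronization, universality, and dispersion,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, 2013.
\bibitem{TCC} A. Tchamkerten, V. Chandar, and G. Caire, ``Energy and sampling constrained asynchronous communication,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, 2014.
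\bibitem{CT} V. Chandar and A. Tchamkerten, ``Sampling constrained asynchronous communication: How to sleep efficiently,'' \emph{IEEE Trans. Inf. Theory}, vol. 64, 2018.
\bibitem{LT} L. Li and A. Tchamkerten, ``Second order asymptotics for communication under strong asynchronism,'' arXiv:1710.07025, 2017.
\bibitem{SEPA} I. Shomorony, R. Etkin, F. Parvaresh, and A. S. Avestimehr, ``Diamond networks with bursty traffic: Bounds on the minimum energy-per-bit,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, 2014.
\bibitem{STD} S. Shahi, D. Tuninetti, and N. Devroye, ``On the capacity of strong asynchronous multiple access channels with a large number of users,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2016.
\bibitem{CEG} T. M. Cover and A. El Gamal, ``Capacity theorems for the relay channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 25, 1979.
\bibitem{EGK} A. El Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge University Press, 2011.
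\bibitem{ADT} A. S. Avestimehr, S. N. Diggavi, and D. N. C. Tse, ``Wireless network information flow: A deterministic approach,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, 2011.
\bibitem{LS} Y. H. Ling and J. Scarlett, ``Maxflow-based bounds for low-rate information propagation over noisy networks,'' \emph{IEEE Trans. Inf. Theory}, vol. 70, 2024.
\bibitem{Han} T. S. Han, ``Hypothesis testing with multiterminal data compression,'' \emph{IEEE Trans. Inf. Theory}, vol. 33, 1987.
\bibitem{SP} H. M. H. Shalaby and A. Papamarcou, ``Multiterminal detection with zero-rate data compression,'' \emph{IEEE Trans. Inf. Theory}, vol. 38, 1992.
\bibitem{SWW} S. Salehkalaibar, M. Wigger, and L. Wang, ``Hypothesis testing over the two-hop relay network,'' \emph{IEEE Trans. Inf. Theory}, vol. 65, 2019.
\end{thebibliography}

\end{document}
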